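# The limit law of every subgraph count in preferential attachment graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit law of the number of copies of a fixed connected graph H in the affine preferential attachment model, for every H and every degree exponent τ > 2. Suitably scaled, the count converges almost surely and in every Lᵖ to an explicit limit. For simple undirected H we also classify the fluctuations. The count is asymptotically normal if and only if H is a cycle and τ > 3, or H is a tree with ℓ leaves and τ ≥ 2ℓ+1. This solves an open problem of Garavaglia and Stegehuis. The method also proves two conjectures of Björklund, Holmgren, Janson and Lo on uniform attachment.

## 1. Introduction

Fix an integer $m\ge1$ and a real $\delta>-m$. The graph $G_2$ consists of vertices 1 and 2 joined by $m$ edges. Given $G_t$, vertex $t+1$ sends $m$ edges one after another. Each goes to a vertex $v\le t$ with probability proportional to the current degree of $v$ plus $\delta$. Edges point from younger to older vertices, and $G_\infty=\bigcup_tG_t$. This is the model of [GS], with degree exponent $\tau=3+\delta/m$. Put
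$$\alpha=m+\delta,\qquad \theta=2m+\delta,\qquad \gamma=\frac m\theta=\frac1{\tau-1},\qquad \chi=1-\gamma=\frac\alpha\theta .$$

Let $H=(V,E)$ be a finite loopless multigraph, directed or undirected. An *embedding* of $H$ is a pair of injections, on vertices and on edges, that preserves incidence and any directions. The number $N_t(H)$ of copies of $H$ in $G_t$ is the number of embeddings divided by $\operatorname{aut}(H)$.

### Previous results

Bollobás and Riordan [BR] and Eggemann and Noble [EN] computed expected triangle counts. Garavaglia and Stegehuis [GS] found the order of magnitude of $\mathbb EN_t(H)$ for every $H$. They posed the limit distribution for general $H$ as an open problem, and also asked for exact constants and about induced subgraphs.

Dey and Terlov [DT] recently found the limit distribution for the triangle, with rates of convergence. It is normal for $\tau>3$ and an explicit random series for $\tau\le3$. They leave longer cycles and cliques open. Other limit theorems concern degree statistics, and hence stars [Mo, PRR, BB, FFY], or fringe subtrees when $m=1$ [HJS].

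For uniform attachment, Björklund, Holmgren, Janson and Lo [BHJL] treated cycles, unicyclic graphs and stars. They made one conjecture for general trees and one for multicyclic graphs.

We give the general solution. Theorem 2 is the counterpart for this model of Ruciński's normality criterion for $G(n,p)$ [Ru].

### Results

An ordering of $V$ is *admissible* if every vertex has at most $m$ edges to earlier vertices and, when $H$ is directed, every edge points to its earlier end. We call $H$ *attainable* if it has an admissible ordering; otherwise $N_t(H)=0$. A *route* is the chain $\varnothing\subset\dots\subset V$ of initial segments of an admissible ordering. Its members are *states*.

Write $e(C)$ for the number of edges inside $C$, and $e(C,C')$ for the number between $C$ and $C'$. Define
$$f(C)=|C|-e(C)-\chi\,e(C,V\setminus C),\qquad \lambda(A)=f(V\setminus A).$$
Let $\lambda$ be the maximum of $\lambda(A)$ over states, and call the maximizers *optimal*. Let $\rho+1$ be the largest number of optimal states on one route. A route attaining this number is *best*, and the first optimal state of a best route is a *core*. In this notation, [GS] shows that $\mathbb EN_t(H)\asymp t^\lambda\log^\rho t$.

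Let $W_v(t)=\deg_{G_t}(v)+\delta\ge\alpha$ and $T_t=\sum_vW_v(t)=\theta t-2m$. Since $W_v(t)/\prod_{s=2}^{t-1}(1+m/T_s)$ is a nonnegative martingale, the limit
$$\zeta_v=\lim_{t\to\infty}t^{-\gamma}W_v(t)$$
exists almost surely. Write $x^{(a)}$ and $(x)_a$ for rising and falling factorials. For a core $A$, set
$$S_A=\sum_{\varphi:H[A]\hookrightarrow G_\infty}\ \prod_{v\in A}\zeta_{\varphi(v)}^{\,e(v,V\setminus A)},\qquad S_\varnothing=1,$$
$$c_A=\frac1{\rho!}\sum\ \prod_{i=1}^j\frac{(m)_{d_i}\,\alpha^{(\deg v_i-d_i)}}{\theta^{d_i}}\prod_{i:\,A_i\text{ not optimal}}\frac1{\lambda-\lambda(A_i)}.$$
The last sum is over the final parts $A=A_0\subset\dots\subset A_j=V$ of routes that contain $\rho+1$ optimal states from $A$ onwards. Here $A_i=A_{i-1}\cup\{v_i\}$ and $d_i=e(v_i,A_{i-1})$.

**Theorem 1 (strong law).** *Let $H$ be connected and attainable, directed or not. Almost surely and in every $L^p$, $p<\infty$,*
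$$\frac{N_t(H)}{t^\lambda\log^\rho t}\longrightarrow Z_H=\frac1{\operatorname{aut}(H)}\sum_{A\text{ core}}c_AS_A,\qquad 0<\mathbb EZ_H<\infty .$$
*The limit is constant if $\varnothing$ is optimal, and is an unbounded random variable otherwise.*

*The same convergence holds for induced copies, with each $S_A$ restricted to induced embeddings. That limit also has positive mean.*

For a tree with $k\ge3$ vertices, define $\nu$ as follows. For a path, $\nu=k-3$. Otherwise, $\nu$ is the number of vertices of degree two outside the smallest subtree containing all vertices of degree at least three.

**Theorem 2 (fluctuations).** *Let $H$ be a connected, simple, undirected, attainable graph with $k\ge3$ vertices. Then $\operatorname{Var}N_t(H)\sim\sigma^2s_t^2$ for some $\sigma^2\in(0,\infty)$, with $s_t^2$ as follows.*

| Case | $H$ and $\tau$ | $s_t^2$ |
|---|---|---|
| 1 | tree with $\ell$ leaves, $\tau>2\ell+1$ | $t$ |
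| 2 | tree with $\ell$ leaves, $\tau=2\ell+1$ | $t\log^{2\nu+1}t$ |
| 3 | cycle, $\tau>3$ | $\log t$ |
| 4 | tree with $\ell$ leaves, $\ell+1\le\tau<2\ell+1$ | $t^{2\ell\gamma}\log^{2\nu}t$ |
| 5 | cycle, $\tau=3$ | $\log^{2k-2}t$ |
| 6 | all other cases | $t^{2\lambda}\log^{2\rho}t$ |

*In cases 1–3, $(N_t(H)-\mathbb EN_t(H))/s_t$ converges in distribution to $\mathcal N(0,\sigma^2)$. In cases 4–6 it converges in $L^2$ to a non-normal limit. The variable $Z_H$ is constant exactly in cases 1–5.*

*At $\tau=3$, the fluctuation limits of all paths and all cycles are positive multiples of the single variable*
$$\lim_{t\to\infty}\frac1t\sum_{v\le t}\big(W_v(t)^2-\mathbb EW_v(t)^2\big).$$

In *uniform attachment*, the $m$ edges of each new vertex choose independent uniform targets. The next theorem proves the two conjectures of [BHJL].

**Theorem 3.** *In uniform attachment the following hold.*

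*(a) For every tree $H$ with at least two edges, $\operatorname{Var}N_t(H)\sim\sigma^2t$ with $\sigma^2>0$, and $N_t(H)$ is asymptotically normal.*

*(b) Let $H$ be connected, undirected and attainable, with more edges than vertices. Let $H'$ be its 2-core, and let $r$ be the number of vertices outside $H'$. Then $N_t(H)/\log^rt\to c\,N_\infty(H')<\infty$ almost surely, for a constant $c>0$.*

### The limits explicitly

The law of $(G_\infty,\zeta)$ is given by the Pólya urn representation ([BBCS]; [vdH, Theorem 5.10]). Let $\psi_1=1$, and let $\psi_v\sim\mathrm{Beta}(\alpha,T_v-\alpha)$ be independent for $v\ge2$. Given $\psi$, the edges are independent, and each edge of $v$ goes to $u<v$ with probability $\psi_u\prod_{u<i<v}(1-\psi_i)$.

We have $\mathbb E\psi_i=\chi/i+O(i^{-2})$ and $\operatorname{Var}\psi_i=O(i^{-2})$. Kakutani's product theorem and the conditional strong law of large numbers therefore give
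$$\zeta_u=\theta\,\psi_u\lim_{t\to\infty} t^\chi\prod_{i=u+1}^t(1-\psi_i)>0\quad\text{a.s.}$$
In particular, $Z_H>0$ exactly when $G_\infty$ contains $H[A]$ for some core $A$. The proofs below do not use this representation.

Here are three consequences of Theorem 1.

- **Cycles.** Let $m\ge2$, $\tau<3$ and $h=\lfloor k/2\rfloor$. The count of $k$-cycles, divided by $t^{h(2\gamma-1)}\log^{k-2h}t$, tends to a positive multiple of $\sum_{v_1<\dots<v_h}\zeta_{v_1}^2\cdots\zeta_{v_h}^2$.
- **Cliques.** Let $4\le k\le m+1$. If $(k-1)\chi>1$, then $G_\infty$ has finitely many copies of $K_k$. Otherwise the scale is $t^{1-(k-1)\chi}$, or $\log t$ at equality. The limit is then a positive multiple of the sum of $\prod_v\zeta_v$ over copies of $K_{k-1}$.
- **Clustering.** Let $m\ge2$ and $\tau<3$. The limits for triangles and for two-edge paths are both multiples of $\sum_v\zeta_v^2$, so the randomness cancels in their ratio. The global clustering coefficient is almost surely asymptotic to $\frac{6m^2(m-1)\alpha}{\theta^2|\delta|}\cdot\frac{\log t}t$.

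### Method

We weight embeddings by rising factorials of degrees. Such weights appear in Móri's degree martingales [Mo] and in the decorated trees of [CDKM, MM]. The weighted counts satisfy a triangular linear system with martingale noise, much as in triangular urns [Ja]. The main new ingredient is an inequality for overlapping subgraphs (Lemma 3), which controls the noise of every count down to the power of the logarithm.

Throughout, $\mathcal F_t$ is the history up to time $t$, and $\lesssim$ hides constants that do not depend on time.

## 2. Weighted counts

A *pattern* is a pair $P=(H,a)$, where $H$ may be empty or disconnected and $a:V\to\mathbb Z_{\ge0}$ is a *decoration*. Write $a(B)=\sum_{v\in B}a_v$ and $|a|=a(V)$. Define
$$X_P(t)=\sum_{\varphi:H\hookrightarrow G_t}\prod_{v\in V}W_{\varphi(v)}(t)^{(a_v)},\qquad \lambda_P(B)=f(V\setminus B)+\gamma a(B).$$
The empty pattern has $X_P=1$. Unattainable patterns have $X_P=0$ and are omitted from all sums. Define $\lambda_P$, $\rho_P$, optimal states and cores from $\lambda_P(\cdot)$ as before, and put $g_P(t)=t^{\lambda_P}\log^{\rho_P}t$.

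For a state $A$, let $P_A=(H[A],a^A)$, where $a^A_v=a_v+e(v,V\setminus A)$. Let $\kappa(A)=|V\setminus A|-e(V)+e(A)$. Since $\chi+\gamma=1$,
$$\lambda_P(A)=\kappa(A)+\gamma|a^A|,\qquad \lambda_{P_A}(B)=\lambda_P(B)-\kappa(A)\quad(B\subseteq A).\tag{1}$$
Any route of $P_A$ can be joined to the part after $A$ of any route of $P$ through $A$.

Let $X_P^z(t+1)$ be the part of $X_P(t+1)$ coming from embeddings with $\varphi(z)=t+1$. It vanishes unless $V-z$ is a state.

**Lemma 1.** *Let $t\ge2$ and $T=T_t$. If $V-z$ is a state and $d=\deg z$, then*
$$\mathbb E[X_P^z(t+1)\mid\mathcal F_t]=b_z(t)X_{P_{V-z}}(t),\qquad b_z(t)=(m)_d\,\alpha^{(a_z)}\frac{(T+m)^{(|a|-a_z)}}{T^{(|a|-a_z+d)}}.$$
*Moreover,*
$$\mathbb E[X_P(t+1)\mid\mathcal F_t]=q(t)X_P(t)+I(t),$$
*where $q(t)=(T+m)^{(|a|)}/T^{(|a|)}$ and $I(t)=\sum_zb_z(t)X_{P_{V-z}}(t)$.*

*Proof.* The $m$ choices of vertex $t+1$ are draws from a Pólya urn, so they are exchangeable. For any exponents $n_x$, the quantity $\prod_xW_x^{(n_x)}/(\sum_xW_x)^{(|n|)}$ is a martingale during these draws. This gives the factor $q(t)$ for each old embedding.

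Now prescribe the targets of $d$ specified edges, with $j_x$ of them going to $x$. By exchangeability we may draw these edges first. They have the prescribed targets with probability $\prod_xW_x^{(j_x)}/T^{(d)}$. Apply the martingale to the remaining draws. The expectation of $\prod_xW_x(t+1)^{(n_x)}$ times the indicator of the prescribed targets is then
$$\frac{(T+m)^{(|n|)}}{T^{(|n|+d)}}\prod_xW_x(t)^{(n_x+j_x)}.$$
There are $(m)_d$ ways to choose the images of the edges at $z$, and $W_{t+1}(t+1)=\alpha$. ∎

With $b_z=(m)_d\alpha^{(a_z)}\theta^{-d}$, we have
$$q(t)=1+\gamma|a|/t+O(t^{-2}),\qquad b_z(t)=b_zt^{-d}(1+O(1/t)).$$
Put $\pi(t)=\prod_{s=2}^{t-1}q(s)\sim ct^{\gamma|a|}$ and $\xi(s+1)=X_P(s+1)-\mathbb E[X_P(s+1)\mid\mathcal F_s]$. Then
$$\frac{X_P(t)}{\pi(t)}=X_P(2)+\sum_{s=2}^{t-1}\frac{I(s)+\xi(s+1)}{\pi(s+1)}.\tag{2}$$

**Lemma 2.** *$\mathbb EX_P(t)\sim c\,g_P(t)$ for some $c>0$.*

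*Proof.* Induct on $|V|$. Define $(\lambda',\rho')$ like $(\lambda_P,\rho_P)$, but using only the states other than $V$. By (1) and induction, $\mathbb EI(s)\sim c's^{\lambda'-1}\log^{\rho'}s$ with $c'>0$. Since $\lambda_P(V)=\gamma|a|$,
$$(\lambda_P,\rho_P)=\begin{cases}(\lambda',\rho')&\text{if }\lambda'>\gamma|a|,\\(\lambda',\rho'+1)&\text{if }\lambda'=\gamma|a|,\\(\gamma|a|,0)&\text{if }\lambda'<\gamma|a|.\end{cases}\tag{3}$$
In each case, taking expectations in (2) gives the claim. ∎

Define $(\lambda^z,\rho^z)$ like $(\lambda_P,\rho_P)$, but using only the states that avoid $z$. Lemmas 1 and 2 with (1) give
$$\mathbb EX_P^z(t+1)\lesssim t^{\lambda^z-1}\log^{\rho^z}t.\tag{4}$$

**Increments.** Write $\Delta X_P(t)=X_P(t+1)-X_P(t)\ge0$. For an integer vector $0\le j\le a$ with $j\ne0$, form $P^j$ as follows: lower the decoration to $a-j$, and add an undecorated vertex $z$ that sends $j_v$ edges to each $v$. Apply Vandermonde's identity
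$$(x-n)^{(a)}=\sum_j(-1)^j\binom aj(n)_j\,x^{(a-j)}$$
with $x=W_{\varphi(v)}(t+1)$ and $n$ the number of edges from $t+1$ to $\varphi(v)$. This gives the exact formula
$$\Delta X_P(t)=\sum_{z\in V}X_P^z(t+1)-\sum_{j\ne0}(-1)^{|j|}\prod_v\binom{a_v}{j_v}\,X^z_{P^j}(t+1).\tag{5}$$
Write $P^u$ when $j$ is the unit vector at $u$. Since $n\le m$ and all weights are at least $\alpha$, we have $X^z_{P^j}\lesssim X^z_{P^u}$ whenever $j_u\ge1$. Hence
$$\Delta X_P(t)\lesssim\sum_{z\in V}X_P^z(t+1)+\sum_{u:\,a_u\ge1}X_{P^u}^z(t+1).\tag{6}$$
If $z\notin B$, then $\lambda_{P^u}(B)=\lambda_P(B)$. Adding $z$ to $B$ lowers this value by $\gamma$ or by $\chi$. Thus $P^u$ has the same optimal states as $P$, and $g_{P^u}=g_P$.

## 3. The overlap inequality

An *overlay* $F$ of patterns $Q$ and $Q'$ is obtained by identifying a subgraph of $Q$ with an isomorphic subgraph of $Q'$ and adding the decorations. Denote the common subgraph, which may be empty, by $J$.

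A pair of embeddings of $Q$ and $Q'$ is the same thing as an overlay together with an embedding of that overlay. Since $x^{(a)}x^{(a')}\le x^{(a+a')}$,
$$X_QX_{Q'}\le\sum_FX_F,\qquad X_Q^zX_{Q'}^{z'}\le\sum_{F:\ z=z'}X_F^z.\tag{7}$$

**Lemma 3.** *Let $F$ be an attainable overlay of $Q$ and $Q'$. Every state $B$ of $F$ satisfies $\lambda_F(B)\le\lambda_Q+\lambda_{Q'}$. Suppose that equality holds for $j+1\ge1$ states on one route. Then:*

*(a) $j\le\rho_Q+\rho_{Q'}$.*

*(b) If these states all avoid some vertex $z\in J$, then $j\le\rho_Q+\rho_{Q'}-2$.*

*(c) If, in addition, $J$ is a forest and $\varnothing$ is optimal for both $Q$ and $Q'$, then $j\le\rho_Q+\rho_{Q'}-4$.*

*Proof.* A route of $F$ restricts to routes of $Q$ and $Q'$. Counting vertices and edges gives
$$\lambda_F(B)=\lambda_Q(B\cap Q)+\lambda_{Q'}(B\cap Q')-f_J(J\setminus B),\tag{8}$$
where the subscript on $f$ names the graph in which it is computed.

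Let $C$ be a component of $Q-B$ that meets $J$. For any graph, the number of vertices minus the number of edges equals the number of components minus the cycle rank. The graph $C\cap J$ has at least one component. Its cycle rank and its number of boundary edges in $J$ are at most those of $C$ in $Q$. Therefore
$$f_J(C\cap J)\ge f_Q(C).$$

Let $\widehat B$ be the union of $B\cap Q$ and all such components $C$. In the ordering of $Q$, move these components to just after $B\cap Q$, keeping their internal order. No two adjacent vertices change order. So $\widehat B$ lies on a route of $Q$ that agrees with the original route up to $B\cap Q$. Moreover,
$$\lambda_Q(\widehat B)\ge\lambda_Q(B\cap Q)-\sum_Cf_Q(C)\ge\lambda_Q(B\cap Q)-f_J(J\setminus B).$$
By (8),
$$\lambda_F(B)\le\lambda_Q(\widehat B)+\lambda_{Q'}(B\cap Q')\le\lambda_Q+\lambda_{Q'}.$$

If equality holds, then $\widehat B$ and $B\cap Q'$ are optimal. By symmetry $B\cap Q$ is optimal too, and then (8) gives $f_J(J\setminus B)=0$.

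Suppose the $j+1$ given states restrict to $i+1$ distinct states of $Q$ and $i'+1$ distinct states of $Q'$. Each strict inclusion changes at least one restriction, so $j\le i+i'$. This proves (a).

For (b), take the last given state $B$. The optimal state $\widehat B$ contains $z$, so it strictly extends the chain in $Q$. Hence $i\le\rho_Q-1$, and likewise $i'\le\rho_{Q'}-1$.

For (c), we have $f_J(J)\ge1$, so each given state meets $J$. Both chains can therefore also be extended at the bottom by $\varnothing$. ∎

Iterating (7) and Lemma 3(a), and then applying Lemma 2, gives
$$\mathbb EX_P(t)^p\lesssim g_P(t)^p\qquad(p=1,2,\dots).\tag{9}$$

**Lemma 4.** *For every pattern $P$,*
$$\mathbb E(\Delta X_P(t))^2\lesssim\frac{g_P(t)^2}{t\log^2t}.$$
*The factor $\log^2t$ can be replaced by $\log^4t$ if $P$ is a decorated forest for which $\varnothing$ is optimal. The same holds if $\tau=3$ and $P$ is an undecorated undirected cycle of length $k\ge3$.*

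*Proof.* Square (6) and apply (7). This leaves finitely many terms $X_F^z(t+1)$, where $F$ is an overlay of two patterns from $\{P,P^u\}$ and $z\in J$. Apply (4) with Lemma 3(b), or with Lemma 3(c) for forests. If no state avoiding $z$ has value $2\lambda_P$, then (4) even saves a power of $t$.

For the cycle at $\tau=3$, every state has value 0, so $\rho_P=k$. Lemma 3(c) applies unless $J$ is the whole cycle. In that case (4) gives $t^{-1}\log^{k-1}t$, and $k-1\le2k-4$. ∎

## 4. Proof of Theorem 1

**Convergence.** We show by induction on $|V|$ that $X_P/g_P$ has an almost sure limit $Z_P$ for every pattern. By (9), the convergence then also holds in every $L^p$. By Lemma 2, $\mathbb EZ_P>0$.

By induction,
$$\frac{I(s)}{s^{\lambda'-1}\log^{\rho'}s}\to Z'=\sum b_zZ_{P_{V-z}}\quad\text{a.s.},$$
where the sum is over those $z$ whose term in $I$ has the leading order.

Suppose first that $\lambda'\ge\gamma|a|$. Then $r(t)=t^{\lambda_P-\gamma|a|}\log^{\rho_P}t$ increases to infinity, and $\pi r\asymp g_P$. By Lemma 4 and $\sum1/(s\log^2s)<\infty$, the martingale $\sum_s\xi(s)/(\pi(s)r(s))$ is bounded in $L^2$, so it converges almost surely. Kronecker's lemma gives $\sum_{s\le t}\xi(s)/\pi(s)=o(r(t))$ almost surely. Now (2) and (3) yield
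$$Z_P=\frac{Z'}{\lambda_P-\gamma|a|}\quad\text{if }\lambda'>\gamma|a|,\qquad Z_P=\frac{Z'}{\rho_P}\quad\text{if }\lambda'=\gamma|a|.\tag{10}$$

Suppose next that $\lambda'<\gamma|a|$. Then $X_P/\pi$ is a nonnegative submartingale bounded in $L^1$, so it converges. The embeddings into $G_n$ contribute
$$S^{(n)}=\sum_{\varphi:H\hookrightarrow G_n}\prod_v\zeta_{\varphi(v)}^{a_v}$$
to $Z_P$. Their contribution to $X_P(t)/\pi(t)$ is a martingale for $t\ge n$. By Fatou's lemma,
$$0\le\mathbb E(Z_P-S^{(n)})\lesssim\sum_{s\ge n}\frac{\mathbb EI(s)}{\pi(s+1)}\to0.$$
Together with the submartingale property, this gives
$$Z_P=\sum_{\varphi:H\hookrightarrow G_\infty}\prod_v\zeta_{\varphi(v)}^{a_v},\qquad \mathbb E[Z_P\mid\mathcal F_n]\gtrsim n^{-\gamma|a|}X_P(n).\tag{11}$$

**The formula.** Iterating (10) follows the best routes backwards from $V$ until it reaches their cores, where (11) applies. By (1), each non-optimal state $B$ on the way contributes $1/(\lambda_P-\lambda_P(B))$. The optimal states above the core contribute $1/\rho_P!$ in total. Each removed vertex contributes its factor $b_z$. For $a=0$ this is the stated formula.

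If $\varnothing$ is optimal, it is the only core. So **$Z_P$ is constant for every pattern for which $\varnothing$ is optimal.**

**Unboundedness.** For every nonempty attainable pattern and all large $n$, there is an event $\Omega_n\in\mathcal F_n$ such that
$$\mathbb P(\Omega_n)\ge e^{-O(n\log n)},\qquad X_P(n)\gtrsim n^{|a|}\ \text{ on }\Omega_n.\tag{12}$$
To see this, build a copy of the graph in an admissible order on vertices $3,\dots,|V|+2$, sending spare edges to vertex 1. Then spread all later edges evenly over this copy. Every possible history up to time $n$ has probability at least $(\chi/n)^{mn}$.

Suppose $\varnothing$ is not optimal for $H$, and take a core $A$. If $A\ne V$, then $|a^A|\ge1$ because $H$ is connected. Applying (11) and (12) to $P_A$ gives $\mathbb E[S_A\mid\mathcal F_n]\gtrsim n^\chi$ on $\Omega_n$. If $A=V$, then $S_A$ counts the embeddings of $H$ in $G_\infty$, and arbitrarily many copies occur with positive probability. In both cases $Z_H$ is unbounded.

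**Induced copies.** By inclusion–exclusion, the number of induced embeddings is
$$\sum_F\prod_e\frac{(-1)^{n_e}}{n_e!}\,X_F,$$
where $F$ is obtained from $H$ by adding $n_e$ edges on each pair $e$ of vertices (ordered pairs, if $H$ is directed). Only finitely many such $F$ are attainable.

Every route of $F$ is a route of $H$. Also $\lambda_F(B)\le\lambda_H(B)$, with equality exactly when $B$ contains all the added edges. Hence $X_F/g_H\to\sum c_AS_A(F)$, summed over the cores $A$ of $H$ that contain all the added edges. The constants $c_A$ are those of $H$, since nothing changes after $A$.

Summing over $F$ performs inclusion–exclusion inside each $A$, which gives the claimed limit. Its mean is positive for two reasons. The construction for (12) produces an induced copy of $H[A]$, and by (9) the normalized weight of that copy is a uniformly integrable positive martingale. ∎

## 5. Preparations for Theorem 2

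### 5.1 When is the empty state optimal?

Let $H$ be as in Theorem 2. Since $\lambda(\varnothing)=k-e(V)$ and $\lambda(V)=0$, the empty state can be optimal only if $H$ is a tree or is unicyclic.

If $H$ is unicyclic and has a leaf $v$, then $\lambda(V-v)=\gamma>0=\lambda(\varnothing)$. If $H$ is a cycle and $\varnothing\ne A\ne V$, then $\lambda(A)=h(A)(2\gamma-1)$, where $h(A)$ is the number of components of $H[A]$. So for a cycle, $\varnothing$ is optimal exactly when $\tau\ge3$.

Call a component $C$ of $H-A$ *pendant* if it is a tree with exactly one boundary edge. In any connected graph, for $A\ne\varnothing$,
$$f(C)=\gamma\ \text{ if $C$ is pendant},\qquad f(C)\le2\gamma-1\ \text{ otherwise}.\tag{13}$$
Let $H$ be a tree with $\ell$ leaves. Then $\lambda(\varnothing)=1$, and the set of non-leaves is a state of value $\ell\gamma$. Every pendant component contains a leaf. So if $\gamma\le1/2$, no nonempty state has a larger value. Since $\ell\ge2$, the empty state is optimal exactly when $\ell\gamma\le1$.

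Thus $Z_H$ is constant exactly in cases 1–5. In case 6, $Z_H$ is nonnegative and nonconstant, hence not normal, and Theorem 2 follows from Theorem 1. **From now on we assume one of cases 1–5.**

Let $\mu=\max_{A\ne\varnothing}\lambda(A)$, and call the nonempty states of value $\mu$ *leading*. Let $\nu+1$ be the largest number of leading states on a route.

For trees, $\mu=\ell\gamma$, and this $\nu$ agrees with the one in Theorem 2. Indeed, if $\gamma<1/2$, then by (13) the leading states are the subtrees that contain all vertices of degree at least three and no leaf of $H$. If $\gamma=1/2$, then $H$ is a path, and the leading states are the nonempty states that avoid both ends.

In case 3 we have $(\mu,\nu)=(0,0)$, and in case 5 we have $(\mu,\nu)=(0,k-1)$.

### 5.2 A linear system

Take $P=(H,0)$. For nonempty states $A$, put
$$X_A=X_{P_A},\qquad Y_A(t)=t^{\kappa(A)}X_A(t),\qquad \bar Y=Y-\mathbb EY,\qquad \varepsilon(n)=Y(n)-\mathbb E[Y(n)\mid\mathcal F_{n-1}].$$
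Then $Y_V=\operatorname{aut}(H)N_t(H)$. For trees, $\kappa(A)=1-h(A)$. For cycles and $A\ne V$, $\kappa(A)=-h(A)$.

By Lemma 1 and (1),
$$\bar Y(t+1)=\big(\mathrm{Id}+M/t+O(t^{-2})\big)\bar Y(t)+\varepsilon(t+1).$$
The one-step matrix is deterministic and has nonnegative entries. We have $M_{AA}=\lambda(A)$, and $M_{BA}>0$ when $B$ directly follows $A$ on a route. All other entries of $M$ and of the one-step matrix vanish.

Let $\Phi(n,t)$ be the product of the one-step matrices from time $n$ to time $t$, and let $K_A(n,t)=\Phi(n,t)_{VA}\ge0$. Since $G_2$ is deterministic,
$$\bar Y_V(t)=\sum_{n=3}^tK(n,t)\cdot\varepsilon(n),\qquad \mathbb E[\bar Y_V(t)\mid\mathcal F_n]=K(n,t)\cdot\bar Y(n).\tag{14}$$

A *tail from $A$* is the part of a route from $A$ to $V$. Let $\nu_A+1$ be the largest number of leading states on a tail from $A$, with $\nu_A=0$ if there are none. For $y\ge1$, put
$$\Lambda_A(y)=(y^M)_{VA},\qquad \omega_A(y)=y^\mu(1+\log y)^{\nu_A}.$$

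**Lemma 5.** *We have $\Lambda_A(y)\lesssim\omega_A(y)$ and*
$$|K_A(n,t)-\Lambda_A(t/n)|\lesssim n^{-1}\omega_A(t/n).$$
*As $y\to\infty$, $\Lambda_A(y)/(y^\mu\log^\nu y)\to w_A\ge0$, where $w_A>0$ exactly when some tail from $A$ has $\nu+1$ leading states. For fixed $n$, the limit*
$$K_A(n)=\lim_{t\to\infty}\frac{K_A(n,t)}{t^\mu\log^\nu t}$$
*exists and equals $n^{-\mu}(w_A+O(1/n))$.*

*Proof.* The entry $(e^{uM})_{VA}$ is a sum over tails from $A$. Each tail contributes a positive constant times the convolution on $[0,\infty)$ of the functions $e^{\lambda(B)u}$, with $B$ ranging over the tail. This convolution is asymptotic to a positive multiple of $u^{i-1}e^{xu}$, where $x$ is the largest exponent and $i$ is its multiplicity. This proves the claims about $\Lambda$.

Write the one-step matrix at time $s$ as $(1+1/s)^M+R_s$, where $R_s=O(s^{-2})$. Then
$$\Phi(n,t)=(t/n)^M+\sum_{s=n}^{t-1}\Big(\frac t{s+1}\Big)^MR_s\,\Phi(n,s).$$
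The eigenvalues of the triangular matrix $M$ are at most $\mu$. So in a suitable norm, $\|e^{uM}\|\le e^{(\mu+1/2)u}$ for $u\ge0$. Hence $\|\Phi(n,s)\|\lesssim(s/n)^{\mu+1/2}$.

Only states $B$ on tails from $A$ contribute to the $(V,A)$ entry of the sum, and these have $\nu_B\le\nu_A$. The $s$-th term of that entry is therefore $O(\omega_A(t/n)(s/n)^{1/2}s^{-2})$. Summing over $s$ gives the error bound. Dominated convergence gives the last claim. ∎

### 5.3 The noise when τ > 3

**Lemma 6.** *Let $\gamma<1/2$. If $H$ is a cycle, put $\ell=2$ and consider only states other than $V$. Let*
$$\eta=\min(\gamma,1-2\gamma),\qquad\beta_p=\max(1,p\ell\gamma-\eta),\qquad U_A(t)=t^{1-h(A)}\Delta X_A(t).$$

*(a) For integers $p\ge2$, $\mathbb EU_A(t)^p\le t^{\beta_p-1+o(1)}$.*

*(b) If $\ell\gamma\le1/2$, then $\mathbb E[U_A(t)\mid\mathcal F_t]$ and $\mathbb E[U_A(t)U_{A'}(t)\mid\mathcal F_t]$ converge in $L^2$ to constants.*

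*Proof.* Take states $A_1,\dots,A_p$, and let $h=\sum_i h(A_i)$. By (6) and (7), $\prod_i\Delta X_{A_i}$ is bounded by a constant times a finite sum of terms $X_F^z(t+1)$. Each $F$ is an overlay of $p$ patterns, of the form $P_{A_i}$ or $P_{A_i}^u$, that all contain $z$.

Form $F^+$ by replacing each unit of decoration by an edge to a new leaf. Then $\lambda_F(B)=\lambda_{F^+}(B)$ for $B\subseteq V(F)$. The graph $F^+$ is a union of $h$ trees. Each of these is a path or a copy of a subtree of $H$, has at least one edge, and has at most $\ell$ leaves. The vertex $z$ lies in $p$ of the trees.

Let $B\subseteq V(F)$ avoid $z$. Consider a component of $F^+$ made of $j$ of the trees, and its contribution to $\lambda_F(B)$.

- If it misses $B$, it contributes at most 1.
- If it meets $B$, it contributes at most $j\ell\gamma$. This follows from (13), because a pendant component of $F^+-B$ contains a leaf of every tree that meets it.
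- If it meets $B$ and contains $z$, and $p\ge2$, it contributes at most $j\ell\gamma-\eta$. Indeed, the component of $z$ in $F^+-B$ either is pendant and uses leaves of at least two of the trees, or has $f\le2\gamma-1$.

(a) Recall that $\ell\gamma\le1$. The component containing $z$ has $j\ge p$ and contributes at most $j-p+\beta_p$. Every other component contributes at most its own $j$. Hence $\lambda_F(B)\le h-p+\beta_p$, and (4) gives (a).

(b) Let $\ell\gamma\le1/2$ and $p\in\{1,2\}$. The same three bounds give
$$\lambda_F(\varnothing)\le h-p+1,\qquad \lambda_F(B)<h-p+1\quad\text{for nonempty }B\not\ni z.\tag{15}$$
These inequalities survive adding edges to $F$ or lowering its decorations, since neither operation increases $\lambda_F(B)$.

Now use the exact formula (5), and the fact that $x^{(a)}x^{(a')}$ is a linear combination of the $x^{(i)}$ with $i\le a+a'$. They show that $\prod_i\Delta X_{A_i}$ is a fixed linear combination of terms $X_F^z(t+1)$. Each such $F$ arises from one of the overlays above by adding edges and lowering decorations, so it satisfies (15).

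By Lemma 1,
$$t^{p-h}\,\mathbb E[X_F^z(t+1)\mid\mathcal F_t]=t^{p-h}\,b_z(t)\,X_{F_{V(F)-z}}(t).$$
If $\lambda_F(\varnothing)<h-p+1$, this tends to 0 in $L^2$ by (1) and (9). Otherwise $\varnothing$ is the only optimal state of $F_{V(F)-z}$, and Section 4 gives $L^2$ convergence to a constant. ∎

## 6. The normal cases

We use the martingale central limit theorem [HH, Corollary 3.1] in the following form. Suppose the conditional variances of a martingale difference array sum to $\sigma^2+o_{\mathbb P}(1)$, and its fourth moments sum to $o(1)$. Then the row sums converge in distribution to $\mathcal N(0,\sigma^2)$.

### Trees: cases 1 and 2

Here $\mu=\ell\gamma\le1/2$. We apply the theorem to (14), divided by $s_t$.

**Conditional variances.** By Lemma 6(b), $\mathbb E[\varepsilon(n)\varepsilon(n)^{\mathsf T}\mid\mathcal F_{n-1}]$ converges in $L^1$ to a constant positive semidefinite matrix $\Gamma$.

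Let $\omega(y)=y^\mu(1+\log y)^\nu$. Then $\sum_{n\le t}\omega(t/n)^2\lesssim s_t^2$, and the term for each fixed $n$ is $o(s_t^2)$. By Lemma 5, the sum of conditional variances in (14) therefore equals $\sum_n\Lambda(t/n)^{\mathsf T}\Gamma\Lambda(t/n)$, up to an $L^1$ error $o(s_t^2)$. After division by $s_t^2$, it converges in $L^1$ to
$$\int_0^1\Lambda(1/x)^{\mathsf T}\Gamma\,\Lambda(1/x)\,dx\quad\text{in case 1},\qquad \frac{w^{\mathsf T}\Gamma w}{2\nu+1}\quad\text{in case 2}.\tag{16}$$
Taking expectations shows that $\operatorname{Var}Y_V(t)/s_t^2$ has the same limit.

**Fourth moments.** Since $\beta_4<2$, Lemma 6(a) gives $\mathbb E|\varepsilon(n)|^4\lesssim n^{1-c}$ for some $c>0$. So the fourth moments in (14) sum to
$$O\Big(\sum_{n\le t}\omega(t/n)^4n^{1-c}\Big).$$
This is $o(t^2)$ in case 1 and $O(t^2\log^{4\nu}t)$ in case 2. In both cases it is $o(s_t^4)$.

**Positivity of (16).** We claim that $x^{\mathsf T}\Gamma x>0$ for every nonnegative vector $x$ such that $x_A>0$ for $A=V$ or for some leading state $A$. This suffices. In case 1 the integrand is continuous and nonnegative, and equals $\Gamma_{VV}$ at 1. In case 2 we take $x=w$.

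Suppose that $x^{\mathsf T}\Gamma x=0$. By Lemma 6(b), $\sum_Bx_BU_B(t)$ then converges in probability to a constant. This sum is at least $x_A\Delta X_A(t)$, since $H[A]$ is connected. We get a contradiction by showing that, for every large $R$,
$$\liminf_{t\to\infty}\mathbb P(\Delta X_A(t)\ge R-m)>0.\tag{17}$$

Let $\mathcal T$ be the complete $R$-ary tree of depth $k$, and let $r$ be its number of non-root vertices. Given the past, the first edge of any vertex $s\le t+1$ hits any specified older vertex with probability at least $\chi/t$.

Fix $v\le t/2$, and split $(t/2,t]$ into $r$ intervals of nearly equal length. Try to grow a copy of $\mathcal T$ rooted at $v$, finding one vertex in each interval, parents before children. Each step succeeds with conditional probability bounded below uniformly in $t$. So the expected number of roots of copies of $\mathcal T$ in $G_t$ is at least $c_Rt$. Hence vertex $t+1$ attaches to such a root with probability at least $c_R\chi$.

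On this event there are at least $R$ new embeddings of $H$ with $t+1$ as a leaf. This proves (17) for $A=V$.

If $A$ is leading, then $|a^A|=\ell\ge2$. Embed $H[A]$ in $\mathcal T$ with a decorated vertex at the root. Every image vertex has weight at least $R-m$. So the weight of this embedding increases by at least $(R-m)^{\ell-1}$, which proves (17).

### Cycles: case 3

Here $K_V(n,t)=1$, and all $K_A(n,t)$ are bounded by Lemma 5. For $A\ne V$, Lemma 6(a) gives $\mathbb E\varepsilon_A(n)^2\le n^{\beta_2-3+o(1)}$, which is summable because $\beta_2<2$. Put $D_n=N_{n+1}(H)-N_n(H)$. By (14),
$$N_t(H)-\mathbb EN_t(H)=\sum_{n=2}^{t-1}\big(D_n-\mathbb E[D_n\mid\mathcal F_n]\big)+O_{L^2}(1).$$
The only optimal state of $P_{V-z}$ is $\varnothing$. By Lemma 1 and Section 4, $n\,\mathbb E[D_n\mid\mathcal F_n]$ converges in every $L^p$ to a constant $\sigma^2>0$.

For $p\in\{2,4\}$, the quantity $D_n^p-D_n$ counts $p$-tuples of new cycles that are not all equal. The union $F$ of such a tuple is connected, has no leaves, and has more edges than vertices. By (13), $\lambda_F(B)<0$ for all $B\ne V(F)$. So (4) gives $\sum_n\mathbb E(D_n^p-D_n)<\infty$.

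The conditional variances therefore sum to $(\sigma^2+o_{L^1}(1))\log t$, and the fourth moments sum to $O(\log t)$. This proves case 3.

## 7. The non-normal cases 4 and 5

Here $s_t=t^\mu\log^\nu t$. By Lemma 5,
$$K_A(n,t)/s_t\lesssim n^{-\mu}(\log n)^{\nu_A-\nu}\qquad(3\le n\le t).$$
We claim that, for every $A$,
$$\sum_nn^{-2\mu}(\log n)^{2(\nu_A-\nu)}\,\mathbb E\varepsilon_A(n)^2<\infty.\tag{18}$$

If $\gamma<1/2$, then $H$ is a tree and $2\mu>1$. Thus $\beta_2<2\mu$, and Lemma 6(a) gives (18).

If $\gamma=1/2$, then $H$ is a path or a cycle, $\lambda=\mu$, and $\varnothing$ is optimal for every $P_A$. The stronger bound of Lemma 4 gives
$$\mathbb E\varepsilon_A(n)^2\lesssim n^{2\mu-1}(\log n)^{2\rho_{P_A}-4}.$$
A best route of $P_A$ contains $\rho_{P_A}$ leading states. Joining it to a tail from $A$ shows that $\rho_{P_A}+\nu_A\le\nu+1$. So the terms of (18) are $O(1/(n\log^2n))$, and the claim holds.

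By (14), (18), orthogonality of martingale differences and dominated convergence,
$$\frac{\bar Y_V(t)}{s_t}\to\Xi=\sum_{n\ge3}\sum_AK_A(n)\,\varepsilon_A(n)\quad\text{in }L^2,\qquad \mathbb E[\Xi\mid\mathcal F_n]=\sum_AK_A(n)\bar Y_A(n).\tag{19}$$

**The limit is neither normal nor constant.** Let $A_0$ be the first leading state on a route with $\nu+1$ leading states. Then $w_{A_0}>0$ and $|a^{A_0}|\ge2$. Take the event $\Omega_n$ from (12) for the pattern $P_{A_0}$. On this event, (1) and $\chi\ge1/2$ give
$$K_{A_0}(n)Y_{A_0}(n)\gtrsim n^{\chi|a^{A_0}|}\ge n.$$
All the terms $K_A(n)Y_A(n)$ are nonnegative. Since $\lambda-\mu<1/2$,
$$\sum_AK_A(n)\,\mathbb EY_A(n)\lesssim n^{\lambda-\mu}\log^\rho n=o(n).$$
Hence $\mathbb E[\Xi\mid\Omega_n]\gtrsim n$.

If $\Xi$ were normal or constant, then $\mathbb Ee^{c\Xi^2}<\infty$ for some $c>0$. Jensen's inequality would give
$$\exp\big(c\,\mathbb E[\Xi\mid\Omega_n]^2\big)\le\frac{\mathbb Ee^{c\Xi^2}}{\mathbb P(\Omega_n)}\le e^{O(n\log n)},$$
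a contradiction. In particular $\operatorname{Var}\Xi>0$, which gives the variance asymptotics.

**The limit at $\tau=3$.** By (19), Lemma 5 and $\mathbb EY_A(n)\lesssim n^\lambda\log^\rho n$,
$$\Xi=\lim_{n\to\infty}n^{-\mu}\sum_Aw_A\bar Y_A(n)\quad\text{in }L^1.$$
At $\tau=3$, we have $w_A>0$ only when $A$ is a single vertex of degree two. For such $A$,
$$n^{-\mu}Y_A(n)=\frac1n\sum_vW_v(n)\big(W_v(n)+1\big).$$
Since $\sum_vW_v(n)$ is deterministic, this identifies the limit and completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 3

For uniform attachment, set $\gamma=0$ and $\chi=1$, and give every embedding weight 1 regardless of decorations. Lemma 1 then holds with $q=1$ and $b_z(t)=(m)_dt^{-d}$. Formula (5) becomes $\Delta X_P=\sum_zX_P^z$, so the patterns $P^j$ are not needed. The proofs of Lemmas 2 and 3, of the first bound of Lemma 4, and of the convergence and core formula in Section 4 apply unchanged. Now $S_A$ is the number of embeddings of $H[A]$ in $G_\infty$.

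(b) We have $\lambda(\varnothing)<0$. By (13), $\lambda=0$, and a state $A$ is optimal exactly when all components of $H-A$ are pendant. Every such state contains $H'$. Starting from $H'$, the other $r$ vertices can be added one at a time through optimal states. Thus $\rho=r$, and $V(H')$ is the only core. The core formula gives the claim.

(a) We have $\mu=0$. Define $\nu$ by counting leading states, as in Section 5.1. Lemmas 5 and 6 then hold with $\eta=0$ and $\beta_p=1$. The strict inequality in (15) remains valid, because every component of $F^+$ that meets $B$ now contributes at most 0. The proof of case 1 in Section 6, which uses (17) only for $A=V$, gives the central limit theorem and $\operatorname{Var}N_t(H)\sim\sigma^2t$ with $\sigma^2>0$. ∎
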